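\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\ba}{\bm{a}}
\newcommand{\amid}{a_{\mathrm{mid}}}
\newcommand{\abmid}{\bar a_{\mathrm{mid}}}

\title{Correcting a Constant Fraction of Deletions in the $\ell$-Symbol Read Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell$-symbol read channel lists the consecutive $\ell$-mers of a $q$-ary sequence of length $n$, and an adversary deletes $t$ of them. The optimal redundancy has been known to first order for a constant number $t\le\ell/2$ of deletions. We study a constant fraction $\delta$ of deletions. For fixed $q\ge2$ and $0<\delta<1$, we prove that the optimal rate is $1-\delta-q^{-\Theta(\ell)}$. Thus a window of length $O(\log(1/\varepsilon))$ brings even binary codes within $\varepsilon$ of the Singleton bound. For unique decoding, the gap to that bound lies between constant multiples of $q^{-\ell/2}$ and $q^{-\ell/3}$. For lists of size two, or of any larger subexponential size, the gap is $\Theta(q^{-\ell/2})$. More generally, for large $\ell$ the optimal redundancy is $(1+o(1))t\log q$ whenever $t$ is much larger than $\ell^2nq^{1-\ell}+\ell+\log n$. We also show that the largest fraction of deletions correctable at positive rate is $1-\Theta(\ell/q^{\ell})$. Finally, we extend the first-order result to mixed deletions, insertions and substitutions, and give polynomial-time codes of rate $1-\delta-\varepsilon$ for sufficiently long constant windows.
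\end{abstract}

\section{Introduction}
A device with a sliding window of length $\ell$ turns a sequence $\bx=x_1\cdots x_n$ over $\Sigma_q=\{0,\ldots,q-1\}$ into its \emph{read vector}
$$
\cR_\ell(\bx)=\left(\bx_{[1,\ell]},\bx_{[2,\ell+1]},\ldots,\bx_{[n-\ell+1,n]}\right),
$$
where $\bx_{[i,j]}=x_i\cdots x_j$. An adversary removes $t$ entries, and the decoder must recover $\bx$. For $\ell=1$ this is the classical deletion channel. We ask how much the overlap between reads helps when $t$ is proportional to $n$.

\subsection{Motivation and Related Work}
\subsubsection{\textbf{Overlapping Reads}}
Such reads model symbol-pair storage \cite{CB}, nanopore sequencing \cite{MDK}, and racetrack memories with adjacent heads \cite{CEK}. Chee and Vu \cite{CV} treated one and two deletions for $\ell=2$. For constant $t$, Xie and Chen \cite{XC} proved the lower bound $t\log n-O(1)$ on the redundancy and attained its leading term for $t\le\min\{(\ell-1)/2,(\ell+2)/3\}$. Ye and Ge \cite{YG} obtained $t\log n+O(1)$ for $t\le\ell/2$. They asked for the optimal redundancy for general $(\ell,t)$, and for codes that also handle insertions and substitutions.

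These constructions use the fact that a few deleted reads can only shorten periodic substrings. A device that skips reads at a constant rate makes far more errors than they allow. Chee \emph{et al.} \cite{CEK} correct arbitrarily many deletion bursts with constrained de Bruijn sequences, provided that each burst is short. Rameshwar and Weinberger \cite{RW} study long windows in a probabilistic nanopore model. We know of no earlier determination of the rate for a constant fraction of unrestricted adversarial deletions.

\subsubsection{\textbf{Classical Deletion Codes}}
A classical $t$-deletion code also works for read vectors \cite{XC}. For constant $t\ge2$ this gives redundancy $(2t-1+o(1))\log n$ by En Gad's improvement \cite{EG} of Levenshtein's bound \cite{Lev}. For $t=\delta n$, classical codes have rate zero once $\delta\ge1-1/q$. In the binary case the exact threshold is $\sqrt2-1$ \cite{BGH,Ham}. The Singleton rate $1-\delta$ can be approached by enlarging the alphabet \cite{GW,HS}. Read vectors do have the large alphabet $\Sigma_q^\ell$, but each entry carries only one new $q$-ary symbol, so those results do not apply directly.

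\subsection{Our Contribution}
Throughout, $\ell\ge2$ and
$$K=q^{\ell-1}.$$
Let $R_\Lambda(\delta)$ be the optimal asymptotic rate for $\delta n$ deletions and list size $\Lambda$. Unique decoding is the case $\Lambda=1$.

First, we determine the rate up to an exponentially small term. For $K\ge32\ell^3$ and $\ell^4/K\le\delta<1$, Corollary~\ref{cor:cap} gives
$$
\frac{1-\delta}{256}\sqrt{\frac{\delta}{K}}\ \le\ \bigl(1-\delta-R_1(\delta)\bigr)\ln q\ \le\ 50\left(\frac{\delta^2}{K}\right)^{1/3}.
$$
The existence bound holds at finite length. It gives the optimal redundancy to first order for a wide range of pairs $(\ell,t)$ (Corollary~\ref{cor:red}) and extends to mixed errors (Corollary~\ref{cor:edit}).

Second, the lower bound on the gap holds for every subexponential list size, and lists of size two already attain its order. Hence $1-\delta-R_\Lambda(\delta)=\Theta(q^{-\ell/2})$ for fixed $q$, $\delta$ and every $\Lambda\ge2$.

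Third, we locate the zero-rate threshold $\delta^*=\sup\{\delta:R_1(\delta)>0\}$:
$$
1-\frac{2\ell}{q^\ell}\ \le\ \delta^*\ \le\ 1-\frac{\ell-O(\log\ell)}{q^\ell}.
$$
Near the threshold, the channel therefore behaves like an alphabet of size about $q^\ell/\ell$ rather than $q^\ell$.

Finally, we give efficient codes that approach the Singleton bound as $\ell$ grows.

\subsubsection{\textbf{Comparison}}
Table~\ref{tab} places these results beside the earlier ones. We do not improve the bounds for constant $t$ and $\ell$, where the general question of \cite{YG} remains open. We also leave open the exact exponent of the gap for unique decoding, and a factor $2+o(1)$ in $1-\delta^*$.

\begin{table}[!ht]
\centering
\caption{Deletions in the $\ell$-symbol read channel ($q$ fixed)}\label{tab}
\begin{tabular}{c|c|c}
\hline\hline
Regime & Result & Reference\\ \hline
constant $t\le\ell/2$ & redundancy $t\log n+O(1)$ & \cite{YG}\\
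constant $t\ge2$ & redundancy at most $(2t-1+o(1))\log n$ & \cite{EG,XC}\\ \hline
$t\gg\ell^2n/K+\ell+\log n$ & redundancy $(1+o(1))t\log q$ & Corollary~\ref{cor:red}\\
$t=\delta n$, unique decoding & rate $1-\delta-q^{-\Theta(\ell)}$ & Corollary~\ref{cor:cap}\\
$t=\delta n$, list size at least $2$ & rate $1-\delta-\Theta(q^{-\ell/2})$ & Corollary~\ref{cor:cap}\\
positive rate & $\delta^*=1-\Theta(\ell/q^\ell)$ & Theorem~\ref{thm:thr}\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Organization}
Section~\ref{sec:pre} fixes the model. Section~\ref{sec:con} proves the existence results and Section~\ref{sec:conv} the converse. Section~\ref{sec:thr} treats the threshold, Section~\ref{sec:exp} gives efficient codes, and Section~\ref{sec:end} concludes.

\section{Preliminary}\label{sec:pre}
We write $[m]=\{1,\ldots,m\}$, $\log=\log_2$, $N=n-\ell+1$, and $\bx^{(i)}=\bx_{[i,i+\ell-1]}$ for $i\in[N]$.

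\subsection{Channel Model}
As in \cite{XC,YG}, two known $\ell$-mers $\bu$ and $\bv$ are attached to the codeword. The vector $\cR_\ell(\bu\bx\bv)$ has $n+\ell+1$ entries. Its first $\ell$ and last $\ell$ entries surround $\cR_\ell(\bx)$.

\begin{definition}
A \emph{$t$-output} of $\bx\in\Sigma_q^n$ is obtained from $\cR_\ell(\bu\bx\bv)$ by deleting $t$ entries other than the first and the last. A code $\cC\subseteq\Sigma_q^n$ is \emph{$(t,\Lambda)$-list-decodable} if no vector is a $t$-output of more than $\Lambda$ codewords. For $\Lambda=1$ we say that $\cC$ \emph{corrects $t$ deletions}.
\end{definition}

The redundancy of $\cC$ is $\log(q^n/|\cC|)$. We define $R_\Lambda(\delta)$ as the limit superior of $n^{-1}\log_q|\cC|$ over largest $(\lfloor\delta n\rfloor,\Lambda)$-list-decodable codes, with $q$ and $\ell$ fixed.

\subsection{Auxiliary Results}
\begin{lemma}\label{lem:inner}
Let all sequences have length $n$.
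\begin{enumerate}
\item[(i)] If $\bx_1,\ldots,\bx_J$ have a common $t$-output, then $\cR_\ell(\bx_1),\ldots,\cR_\ell(\bx_J)$ have a common subsequence of length at least $N-t$.
\item[(ii)] If $\cR_\ell(\bx)$ and $\cR_\ell(\by)$ have a common subsequence of length $n+\ell-1-t$, then $\bx$ and $\by$ have a common $t$-output.
\item[(iii)] Let $\ell-1\le t\le n$. A code correcting $t$ deletions has at most $q^{n-t+\ell-1}$ codewords.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For (i), discard the first $\ell$ and the last $\ell$ entries of the output. For (ii), add $\bu$ and $\bv$ at the ends. For (iii), let $m=n-t+\ell-1$. The vector $\cR_\ell(\bu\bx_{[1,m]})$ followed by $\bv$ is a $t$-output of $\bx$, so distinct codewords have distinct prefixes of length $m$.
\end{IEEEproof}

Our codes lie in a set of constrained de Bruijn sequences in the sense of \cite{CEK}. Assume $K\ge32\ell^3$. Let $r$ be the least integer with $q^r\ge8\ell$, and put $k=\ell-r$. Then $q^k>K/(8\ell)$, so $k\ge1$. Let $\cW_n\subseteq\Sigma_q^n$ consist of the sequences in which no $k$-mer occurs at two positions at distance between $1$ and $\ell$. We bound its size by a standard counting induction (see, e.g., \cite{Ros}).

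\begin{lemma}\label{lem:W}
If $K\ge32\ell^3$, then $|\cW_n|\ge q^n\exp(-22\ell^2n/K)$.
\end{lemma}
\begin{IEEEproof}
Put $\eta=2\ell q^{-k}$, so that $\eta<16\ell^2/K\le1/(2\ell)$. We show by induction that $|\cW_{m+1}|\ge q(1-\eta)|\cW_m|$.

Suppose a one-symbol extension of a member of $\cW_m$ is not in $\cW_{m+1}$. Then its last $k$ symbols repeat the $k$-mer found $p$ positions earlier, for some $p\in[\ell]$. The extension is determined by $p$ and its prefix of length $m+1-k$. By the induction hypothesis and $(1-\eta)^{k-1}\ge1/2$, the number of such extensions is at most
$$
\ell|\cW_{m+1-k}|\le\ell\bigl(q(1-\eta)\bigr)^{1-k}|\cW_m|\le2\ell q^{1-k}|\cW_m|=q\eta|\cW_m|.
$$
This proves the claim. Since $\eta\le1/4$, we have $-\ln(1-\eta)\le4\eta/3\le22\ell^2/K$.
\end{IEEEproof}

The next observation is the mechanism behind the periodic patterns of \cite{XC,YG}. We will apply it to periods much longer than $\ell$.

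\begin{lemma}\label{lem:loop}
Suppose that the same $(\ell-1)$-mer occurs in $\bx$ at positions $i<j$. Let $\bx'=\bx_{[1,i-1]}\bx_{[j,n]}$. Then $\cR_\ell(\bu\bx'\bv)$ is a $(j-i)$-output of $\bx$.
\end{lemma}
\begin{IEEEproof}
The sequences $\bx$ and $\bx'$ agree up to position $i+\ell-2$, so the $\ell$-mers starting before position $i$ are unchanged. The remaining $\ell$-mers of $\bu\bx'\bv$ are those of $\bu\bx\bv$ that start at position $j$ or later.
\end{IEEEproof}

We call the passage from $\bx$ to $\bx'$ the removal of a \emph{loop}.

\section{General Constructions}\label{sec:con}
In this section $K\ge32\ell^3$ and $1\le t\le n-\ell$. As in the Gilbert--Varshamov method, we count confusable tuples and then discard codewords. The main point is that an interruption of an alignment of read vectors forces about $\ell$ additional symbols to agree. This outweighs the number of ways to place the interruptions unless they are very sparse. Short interruptions that lie close together force fewer agreements, and $\cW_n$ is used to control them.

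\subsection{Counting Confusable Tuples}
For $J\in\{2,3\}$, let $E_J$ be the number of ordered tuples $(\bx_1,\ldots,\bx_J)\in\cW_n^J$ for which $\cR_\ell(\bx_1),\ldots,\cR_\ell(\bx_J)$ have a common subsequence of length at least $N-t$. Repetitions are allowed, so $E_J\ge|\cW_n|$.

\begin{lemma}\label{lem:count}
Let $\beta>0$ and $Y=1+1/\beta$. Put
$$
S_2=\frac{Y^2}{K},\qquad S_3=\frac{6Y}{K}\left(4+\frac{Y^2}{K}\right).
$$
Then $E_J\le n^{J+2}\,q^{\,n+(J-1)t}\exp(2S_Jn+J\beta t)$.
\end{lemma}
\begin{IEEEproof}
For each tuple, fix a \emph{longest} common subsequence $\bz_1,\ldots,\bz_M$ and an occurrence of it in each read vector. Then $M\ge N-t\ge1$. The \emph{step} from $\bz_e$ to $\bz_{e+1}$ is the vector $\ba=(a_1,\ldots,a_J)$, where $a_j$ is the number of entries of $\cR_\ell(\bx_j)$ skipped between them. The \emph{pattern} of the tuple consists of $M$, the $J$ positions of $\bz_1$, and the list of steps.

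Let $a_{\min}$ and $a_{\max}$ be the extreme coordinates of a step. Let $\amid$ be its median if $J=3$, and $0$ if $J=2$. A bar denotes truncation: $\bar a=\min\{a,\ell-1\}$. A step is \emph{plain} if $\ba=\bm0$, \emph{long} if $a_{\max}\ge\ell-1$, and \emph{short} otherwise. A short step is \emph{isolated} if it is immediately preceded by at least $\ell$ plain steps.

\emph{Short steps.} We claim that every short step satisfies
\begin{equation}\label{eq:short}
r\le a_{\min}<a_{\max}.
\end{equation}
If all coordinates were equal, $\bz_e$ and $\bz_{e+1}$ would determine the skipped entries, and these would be the same in all $J$ read vectors. This contradicts the maximality of $M$.

Next, the suffix of $\bz_e$ of length $\ell-1-a_{\min}$ is a prefix of $\bz_{e+1}$. In the sequence that skips $a_{\max}$ entries, this string therefore occurs at two positions at distance $a_{\max}-a_{\min}\in[\ell]$. By the definition of $\cW_n$, its length is less than $k$. Hence $a_{\min}\ge r$.

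The suffix of $\bz_e$ of length $\ell-1-a_{\max}$ is also a prefix of $\bz_{e+1}$. Comparing the two overlaps gives
\begin{equation}\label{eq:period}
(\bz_e)_{a_{\max}+1+i}=(\bz_e)_{a_{\min}+1+i}\qquad(1\le i\le\ell-1-a_{\max}).
\end{equation}

\emph{Tuples with a given pattern.} There are $q^\ell$ choices for $\bz_1$. Given $\bz_e$, there are at most $q^{1+\bar a_{\min}}$ choices for $\bz_{e+1}$. Exactly $a_j-\bar a_j$ symbols of $\bx_j$ lie strictly between these two $\ell$-mers. Each entry skipped before $\bz_1$ or after $\bz_M$ contributes one further symbol.

Every read vector skips $N-M$ entries in total. The number of tuples is therefore at most
$$
q^{\,\ell+M-1+J(N-M)}\prod_{\text{steps}}q^{-(\bar a_{\max}+\abmid)}.
$$
The first factor equals $q^{n+(J-1)(N-M)}$ and is at most $q^{n+(J-1)t}$.

Consider now an isolated short step from $\bz_e$. The last $\ell-1-a_{\max}$ symbols of $\bz_e$ were counted as free choices in the preceding plain steps. By \eqref{eq:period}, each of them is determined by an earlier symbol. Different isolated steps involve different plain steps, so each saves an additional factor $q^{\ell-1-a_{\max}}$. Thus the number of tuples with the given pattern is at most $q^{n+(J-1)t}\prod\omega$, where the product is over the non-plain steps and
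$$
\omega=\begin{cases}
K^{-1}q^{-\abmid},&\text{for a long or an isolated step},\\
q^{-a_{\max}-\amid},&\text{for any other short step}.
\end{cases}
$$

\emph{Summing over patterns.} Split the list of steps into \emph{units} and a final run of plain steps. A unit consists of $u\ge0$ plain steps followed by one non-plain step $\ba$. A pattern is determined by $M$, the positions of $\bz_1$, and its units. There are fewer than $N$ units. They satisfy $\sum(u+1)\le n$ and $\sum|\ba|\le Jt$, where $|\ba|=\sum_ja_j$.

For every $\alpha>0$, it follows that
\begin{equation}\label{eq:gf}
\sum_{\text{patterns}}\prod\omega\le N^{J+1}(1+\alpha)^n(1+\beta)^{Jt}\sum_{g=0}^{N-1}\Phi^g,
\end{equation}
where $\Phi$ is the sum of $(1+\alpha)^{-u-1}(1+\beta)^{-|\ba|}\omega$ over all units that can occur. A short step that is not isolated has $u<\ell$. Therefore $\Phi\le A/\alpha+\ell B$, where
$$
A=\frac1K\sum_{\ba}(1+\beta)^{-|\ba|}q^{-\abmid},\qquad
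B=\sum_{\ba\text{ satisfying }\eqref{eq:short}}q^{-a_{\max}-\amid}.
$$

For $J=2$, we have $A=Y^2/K=S_2$ and $B=2\sum_{h\ge1}hq^{-r-h}\le4q^{-r}$.

For $J=3$, sort the coordinates at the cost of a factor $6$. Given the median $a$, the minimum has $a+1$ possible values. Since $q^{-\bar a}\le2^{-a}+1/K$,
$$
A\le\frac{6Y}{K}\sum_{a\ge0}(a+1)(1+\beta)^{-a}\left(2^{-a}+\frac1K\right)\le S_3.
$$
Similarly,
$$
B\le6\sum_{a>r}q^{-a}\sum_{h\ge0}(h+1)q^{-r-h}\le24q^{-2r}\le4q^{-r}.
$$
In both cases $\ell B\le1/2$, because $q^r\ge8\ell$. Taking $\alpha=2S_J$ gives $\Phi\le1$, and \eqref{eq:gf} proves the lemma.
\end{IEEEproof}

\subsection{Codes Near the Singleton Bound}
\begin{theorem}\label{thm:exist}
Let $K\ge32\ell^3$, $1\le t\le n-\ell$, and $\tau=t/n$.
\begin{enumerate}
\item[(i)] There is a code $\cC\subseteq\Sigma_q^n$ correcting $t$ deletions with
$$
|\cC|\ge\frac{q^{n-t}}{4n^4}\exp\left(-5n\left(\frac{\tau^2}{K}\right)^{1/3}-\frac{45\ell^2n}{K}\right).
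$$
\item[(ii)] If $\tau K\ge\ell^4$, there is a $(t,2)$-list-decodable code with
$$
|\cC|\ge\frac{q^{n-t}}{4n^4}\exp\left(-131n\sqrt{\frac{\tau}{K}}\right).
$$
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Take $J=2$ for (i) and $J=3$ for (ii). Keep each member of $\cW_n$ independently with probability $p=(|\cW_n|/(2E_J))^{1/(J-1)}\le1$. Then remove one member from every surviving set of $J$ distinct sequences with a common $t$-output. The result is $(t,J-1)$-list-decodable.

By Lemma~\ref{lem:inner}(i), its expected size is at least $p|\cW_n|-p^JE_J=p|\cW_n|/2$. Lemmas~\ref{lem:W} and~\ref{lem:count} therefore give a code of size at least $q^{n-t}e^{-\gamma n}/(4n^4)$, where
$$
\gamma=\frac{22J\ell^2/K+2S_J+J\beta\tau}{J-1}.
$$

For $J=2$, use $Y^2\le2+2\beta^{-2}$ and choose $\beta=(4/(\tau K))^{1/3}$. Then
$$
\gamma\le\frac{44\ell^2+4}{K}+3\cdot4^{1/3}\left(\frac{\tau^2}{K}\right)^{1/3},
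$$
which proves (i).

For $J=3$, choose $\beta=(\tau K)^{-1/2}$. Then $Y\le2\sqrt{\tau K}$ and $Y^2/K\le4$, so $S_3\le96\sqrt{\tau/K}$. Also $\ell^2/K\le\sqrt{\tau/K}$. Hence $\gamma\le\frac12(66+192+3)\sqrt{\tau/K}$, which proves (ii).
\end{IEEEproof}

Theorem~\ref{thm:exist}(i) and Lemma~\ref{lem:inner}(iii) immediately give the following, in which $\ell$ may depend on $n$.

\begin{corollary}\label{cor:red}
Suppose that $K\ge32\ell^3$, $t\le n-\ell$, and $t/(\ell^2n/K+\ell+\log n)\to\infty$. Then the minimum redundancy of a code correcting $t$ deletions is $(1+o(1))\,t\log q$.
\end{corollary}

We next allow insertions and substitutions of arbitrary $\ell$-mers between the two end entries.

\begin{corollary}\label{cor:edit}
Let $t=t_1+t_2+2t_3$ satisfy the hypotheses of Corollary~\ref{cor:red}. The minimum redundancy of a code correcting up to $t_1$ deletions, $t_2$ insertions and $t_3$ substitutions is $(1+o(1))\,t\log q$.
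\end{corollary}
\begin{IEEEproof}
A substitution is a deletion followed by an insertion. If two codewords produce the same received vector, their padded read vectors are thus related by at most $2t$ insertions and deletions. Having equal lengths and equal end entries, they share a $t$-output. So the code of Theorem~\ref{thm:exist}(i) corrects the mixed errors.

Conversely, suppose that two codewords share their first $n-t+\ell-1$ symbols. Their padded read vectors differ only inside one block of $t$ interior entries. Cut this block into parts of lengths $t_1$, $t_2$ and $2t_3$. Delete the first part from both vectors. In the second part, insert entries so that both show the concatenation of the two versions. In the third part, substitute $t_3$ entries of each vector so that they agree. The two received vectors coincide. Hence a code has at most $q^{n-t+\ell-1}$ codewords.
\end{IEEEproof}

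\section{An Upper Bound on the Rate}\label{sec:conv}
The Singleton bound lets the adversary delete a suffix. We improve it by first removing loops of length about $\sqrt{\delta K}$. A codeword with many such loops has many outputs, and a codeword with few has an atypical prefix.

\begin{theorem}\label{thm:conv}
Fix $q$, $\ell$ and $\delta$ with $\ell^2/K\le\delta<1$. Every $(\lfloor\delta n\rfloor,\Lambda)$-list-decodable code $\cC\subseteq\Sigma_q^n$ satisfies
$$
\ln|\cC|\le(1-\delta)n\left(\ln q-\frac{1}{256}\sqrt{\frac{\delta}{K}}\right)+\ln\Lambda+O(1).
$$
\end{theorem}
\begin{IEEEproof}
Put $L=\lfloor\sqrt{\delta K}\rfloor\ge\ell$ and $w=2(L+\ell-1)\le4L$. Write a block of length $w$ as $\bm A\bm B$, with halves of equal length. For $i,j\in[L]$, let $F_{ij}$ be the event that $\bm A^{(i)}$ and $\bm B^{(j)}$ agree in their first $\ell-1$ symbols and differ in the last. Call the block \emph{good} if some $F_{ij}$ occurs.

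\emph{The probability of a good block.} For a uniform block, $F_{ij}$ has probability $\kappa=(1-1/q)/K$. We claim that any two distinct events $F_{ij}$ and $F_{i'j'}$ are independent or disjoint.

Regard a comparison of $A_a$ with $B_b$ as an edge of a bipartite graph, lying on the diagonal $b-a$. The edges of two diagonals form a forest. Indeed, a cycle would alternate between the two diagonals and so have nonzero total displacement. Along a forest, the differences $A_a-B_b$ modulo $q$ are independent and uniform. Thus the two events are independent unless they use a common edge. In that case they lie on one diagonal and, say, $0<i'-i\le\ell-1$. The mismatch required by $F_{ij}$ is then a match required by $F_{i'j'}$, so the events are disjoint.

Let $\mu=L^2\kappa\le\delta$. By Bonferroni's inequality, a block is good with probability at least $\mu-\mu^2/2\ge\mu/2$.

\emph{Two classes of codewords.} Let $n$ be large, and put
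$$
t=\lfloor\delta n\rfloor,\qquad m=n-t+\ell-1,\qquad h=\lfloor m/w\rfloor,\qquad g=\lfloor h\mu/4\rfloor.
$$
Say that $\bx$ \emph{yields} $\bz\in\Sigma_q^m$ if $\cR_\ell(\bu\bz)$ followed by $\bv$ is a $t$-output of $\bx$. Each $\bz$ is yielded by at most $\Lambda$ codewords. By Lemma~\ref{lem:loop}, if loop removals turn $\bx$ into a sequence $\bx'$ of length at least $m$, then $\bx$ yields $\bx'_{[1,m]}$.

Cut the first $hw$ symbols of each codeword into $h$ blocks. By the Chernoff bound, at most $q^me^{-h\mu/16}$ prefixes of length $m$ have fewer than $g$ good blocks. Each codeword yields its own prefix. Hence at most $\Lambda q^me^{-h\mu/16}$ codewords have fewer than $g$ good blocks.

For any other codeword $\bx$, select $g$ good blocks and a pair $(i,j)$ witnessing $F_{ij}$ in each. This specifies a loop of length at most $w$ inside each selected block. Any subset of these loops can be removed, working from right to left. Their total length is at most $gw\le\delta m/4\le n-m$.

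Different subsets give different prefixes of length $m$. To see this, consider the first selected block on which the subsets disagree. The two resulting sequences coincide up to the start of that loop. One continues with $\bm A^{(i)}$ and the other with $\bm B^{(j)}$. These $\ell$-mers differ and lie within the first $m$ positions. So $\bx$ yields $2^g$ sequences, and there are at most $\Lambda q^m2^{-g}$ such codewords.

Adding the two bounds gives $|\cC|\le3\Lambda q^me^{-h\mu/16}$. Finally,
$$
\frac{\mu}{w}\ge\frac{L\kappa}{4}\ge\frac{L}{8K}\ge\frac1{16}\sqrt{\frac{\delta}{K}},
$$
and $m=(1-\delta)n+O(1)$.
\end{IEEEproof}

\begin{corollary}\label{cor:cap}
Let $K\ge32\ell^3$ and $\ell^4/K\le\delta<1$. Then
$$
\frac{1-\delta}{256}\sqrt{\frac{\delta}{K}}\ \le\ \bigl(1-\delta-R_\Lambda(\delta)\bigr)\ln q\ \le\
\begin{cases}
50\,(\delta^2/K)^{1/3},&\Lambda=1,\\
131\,(\delta/K)^{1/2},&2\le\Lambda\le e^{o(n)}.
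\end{cases}
$$
\end{corollary}
\begin{IEEEproof}
The lower bound is Theorem~\ref{thm:conv}. For the upper bounds, apply Theorem~\ref{thm:exist} with $t=\lceil\delta n\rceil$, and use $\ell^2/K\le(\delta/K)^{1/2}\le(\delta^2/K)^{1/3}$.
\end{IEEEproof}

\section{The Zero-Rate Threshold}\label{sec:thr}
The existence bound above gives positive rate only up to $\delta=1-\Theta(K^{-1/3})$. Structured codes go much further. We use the following theorem of Bukh, Guruswami and H\aa stad.

\begin{lemma}[\cite{BGH}]\label{lem:BGH}
For every integer $P\ge2$ and every $\varepsilon>0$, there is an infinite family of codes in $[P]^m$, with rate bounded away from zero, in which no two codewords have a common subsequence longer than $(2/(P+\sqrt P)+\varepsilon)m$.
\end{lemma}

\begin{theorem}\label{thm:thr}
Let $s=\lceil\log_q(2\ell^2)\rceil$ and suppose that $\ell\ge s+2$. Then
$$
1-\frac{2\ell}{q^\ell}\ \le\ \delta^*\ \le\ 1-\frac{\ell-s-1}{q^\ell}.
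$$
\end{theorem}
\begin{IEEEproof}
Write $Q=q^\ell$.

\emph{Lower bound.} The $\ell$-mers fall into $P\ge Q/\ell$ classes under cyclic rotation. Choose representatives $\bw_1,\ldots,\bw_P$. In a code from Lemma~\ref{lem:BGH}, replace each symbol $\sigma$ by a block consisting of $B$ copies of $\bw_\sigma$. For fixed $B$, the new code has positive rate and length $n=B\ell m$.

Consider a common subsequence of the read vectors of two distinct new codewords. At most $2\ell m$ matches involve an $\ell$-mer that crosses a block boundary. Every other match joins two blocks carrying the same symbol of $[P]$. These matches form a bipartite multigraph on the blocks, with maximum degree at most $B\ell$.

By K\H onig's theorem, this multigraph has a matching containing at least a $1/(B\ell)$ fraction of its edges. Its edges do not cross, so it gives a common subsequence of the two original codewords. The common subsequence of the read vectors therefore has length at most $(2/P+\varepsilon+2/B)n$. By Lemma~\ref{lem:inner}(i), every $\delta<1-2/P$ is correctable at positive rate.

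\emph{Upper bound.} Consider codes with $n\to\infty$ and $|\cC|\to\infty$. By Lemma~\ref{lem:inner}(ii), it suffices to find two codewords whose read vectors have a common subsequence of length $(\ell-s-1)N/Q-o(N)$.

Put $h=\ell-s$. Call an $\ell$-mer \emph{periodic} if it has a period at most $h$. There are at most $2q^h\le Q/\ell^2$ periodic $\ell$-mers. Suppose that more than $2q^h$ codewords each have at least $N/\ell$ periodic entries. Each of them contains some periodic $\ell$-mer at least $\ell N/Q$ times. For two of them it is the same $\ell$-mer, and we are done.

Otherwise, discard those codewords. Let $\bx$ and $\by$ be independent and uniform in the remaining set $\cC'$. Call $(i,j)$ a \emph{match} if $\bx^{(i)}=\by^{(j)}$ and this $\ell$-mer is not periodic. A \emph{band} is a set of $h+1$ consecutive values of $i-j$.

We claim that the matches in one band form a common subsequence. If not, there are distinct matches $(i,j)$ and $(i',j')$ in the band with $i\le i'$ and $j\ge j'$. Following $\bx$ for $i'-i$ shifts leads from $\bx^{(i)}$ to $\bx^{(i')}=\by^{(j')}$. Following $\by$ for $j-j'$ shifts then leads back to $\by^{(j)}=\bx^{(i)}$. Thus $\bx^{(i)}$ has period $(i'-i)+(j-j')\in[h]$, a contradiction.

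It remains to find a band with many matches. We use Plotkin-type averaging. For each non-periodic $\bw$, let $p_i(\bw)=\Pr[\bx^{(i)}=\bw]$. Then $(i,j)$ is a match with probability $\langle p_i,p_j\rangle$, and $\sum_i\|p_i\|_1\ge(1-1/\ell)N$.

Let $H=\lfloor\sqrt N\rfloor$ and $f(d)=\max\{0,1-|d|/H\}$. Let $I$ range over the $N+H-1$ integer intervals of length $H$ that meet $[N]$. Two applications of the Cauchy--Schwarz inequality give
$$
\sum_{i,j}f(i-j)\langle p_i,p_j\rangle
=\frac1H\sum_I\Bigl\|\sum_{i\in I\cap[N]}p_i\Bigr\|_2^2
\ge\frac{H(1-1/\ell)^2N^2}{Q(N+H)}.
$$
Partition the integers into bands. The function $f$ has sum $H$ and total variation $2$, so its maxima on these bands add up to at most $H/(h+1)+2$. Hence, in some band, the expected number of matches is at least
$$
(1-o(1))(h+1)(1-1/\ell)^2\frac NQ\ \ge\ (h-1)\frac NQ-o(N).
$$
The event $\bx=\by$ contributes at most $N/|\cC'|=o(N)$ to this expectation. So some pair of distinct codewords has the required common subsequence.
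\end{IEEEproof}

\section{Explicit Codes}\label{sec:exp}
The codes of Section~\ref{sec:con} are not efficient. We now approach the Singleton bound in polynomial time, with a window that is constant but is not claimed to be logarithmic in $1/\varepsilon$. The outer code is due to Haeupler and Shahrasbi.

\begin{lemma}[\cite{HS}]\label{lem:HS}
For all $\delta'\in(0,1)$ and $\varepsilon'>0$, there are a finite alphabet $\Gamma$ and an explicit family of codes in $\Gamma^m$ of rate at least $1-\delta'-\varepsilon'$ that can be encoded, and decoded from $\delta'm$ insertions and deletions, in polynomial time.
\end{lemma}

\begin{theorem}\label{thm:explicit}
For all $q\ge2$, $\delta\in(0,1)$ and $\varepsilon>0$, there is $\ell_0$ with the following property. For every fixed $\ell\ge\ell_0$, an explicit family of codes of rate at least $1-\delta-\varepsilon$ corrects $\lfloor\delta n\rfloor$ deletions, with polynomial-time encoding and decoding.
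\end{theorem}
\begin{IEEEproof}
We may assume $\varepsilon<1-\delta$. Let $c=\lceil6/\varepsilon\rceil$, and apply Lemma~\ref{lem:HS} with $\delta'=\delta+3/c$ and $\varepsilon'=1/c$.

Cut an outer codeword into groups of $B$ symbols, dropping the incomplete last group. Represent each group, together with its index modulo $c$, by a $q$-ary string whose length is a multiple of $c-1$. Insert a $1$ after every $c-1$ symbols and prepend $0^c1$. For a sufficiently large constant $B$, the resulting blocks have a common length $b\le(1+2/c)B\log_q|\Gamma|$.

Their concatenation is the codeword. Its length is $n=b\lfloor m/B\rfloor$, and the rate is at least $1-\delta-6/c$. The string $0^c$ occurs exactly at the starts of blocks. Put $\ell_0=2b-1$.

The decoder discards the first $\ell$ and last $\ell$ received entries. Every remaining entry contains a complete block, and the decoder extracts the first one. All but $O(\ell)$ blocks are the first complete block of exactly $b$ entries of $\cR_\ell(\bx)$. Thus at most $\delta n/b+O(\ell)$ blocks are never extracted.

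The decoder then collapses consecutive identical copies. Two different blocks are collapsed only if their indices agree modulo $c$, and then at least $c-1$ blocks between them were never extracted. So at most $(1+2/c)\delta n/b+O(\ell)$ blocks are missing in total. What remains is a subsequence of the outer codeword with at most $(\delta+2/c)m+O(\ell B)\le\delta'm$ deletions, for large $m$. The outer decoder recovers the message.
\end{IEEEproof}

\section{Conclusion}\label{sec:end}
With overlapping reads, a constant fraction of adversarial deletions costs asymptotically one $q$-ary symbol per deletion, up to a term exponentially small in the window length. The order of that term is $q^{-\ell/2}$ for every list size from two upward, and positive rate persists up to a fraction $1-\Theta(\ell/q^\ell)$.

Several questions remain. For unique decoding, the exponent of the gap lies between $\ell/3$ and $\ell/2$, and we do not know which end is correct. The constant in the zero-rate threshold lies between $1$ and $2$. It would be valuable to have efficient codes with window length $O(\log(1/\varepsilon))$. The optimal redundancy for constant $t$ much larger than $\ell$ is also still unknown.

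\begin{thebibliography}{99}
\bibitem{CB} Y. Cassuto and M. Blaum, ``Codes for symbol-pair read channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~12, pp.~8011--8020, 2011.
\bibitem{MDK} W. Mao, S. N. Diggavi, and S. Kannan, ``Models and information-theoretic bounds for nanopore sequencing,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, pp.~3216--3236, 2018.
\bibitem{CEK} Y. M. Chee, T. Etzion, H. M. Kiah, S. Marcovich, A. Vardy, V. K. Vu, and E. Yaakobi, ``Locally-constrained de Bruijn codes: Properties, enumeration, code constructions, and applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~12, pp.~7857--7875, 2021.
\bibitem{CV} Y. M. Chee and V. K. Vu, ``Codes correcting synchronization errors for symbol-pair read channels,'' in \emph{Proc. IEEE ISIT}, 2020, pp.~746--750.
\bibitem{XC} H. Xie and Z. Chen, ``First-order optimal codes for an adversarial nanopore channel,'' arXiv:2601.21236, 2026.
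\bibitem{YG} Z. Ye and G. Ge, ``Deletion-correcting codes for the $\ell$-symbol read channel,'' arXiv:2606.26434, 2026.
\bibitem{RW} V. A. Rameshwar and N. Weinberger, ``On achievable rates over noisy nanopore channels,'' arXiv:2501.02917, 2025.
\bibitem{EG} E. En Gad, ``Polynomially larger deletion codes by linear hashing of substring counts,'' arXiv:2609.19493, 2026.
\bibitem{Lev} V. I. Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol.~10, no.~8, pp.~707--710, 1966.
\bibitem{BGH} B. Bukh, V. Guruswami, and J. H\aa stad, ``An improved bound on the fraction of correctable deletions,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~1, pp.~93--103, 2017.
\bibitem{Ham} R. Hamai, ``The zero-rate threshold for adversarial binary deletions,'' arXiv:2612.22047, 2026.
\bibitem{GW} V. Guruswami and C. Wang, ``Deletion codes in the high-noise and high-rate regimes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, pp.~1961--1970, 2017.
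\bibitem{HS} B. Haeupler and A. Shahrasbi, ``Synchronization strings: Codes for insertions and deletions approaching the Singleton bound,'' \emph{J. ACM}, vol.~68, no.~5, 2021.
\bibitem{Ros} M. Rosenfeld, ``Another approach to non-repetitive colorings of graphs of bounded degree,'' \emph{Electron. J. Combin.}, vol.~27, no.~3, 2020.
\end{thebibliography}
\end{document}
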